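\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\mor}{\operatorname{Mor}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Lefschetz property and avoided divisors]
{The Lefschetz property and avoided divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A theorem that goes back to Zariski says that, for a hypersurface
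$B\subset \p^n$ and a general line $L$, the map
$$
\pi_1(L\setminus B)\to \pi_1(\p^n\setminus B)\qtq{is onto.}
$$
Many other families can take the place of the lines. Rational curves of high
degree are treated in \cite{Kol00, Kol03} and translates of a subvariety of
a homogeneous space in \cite{Shi03, Kol13, Lan20}. A criterion for
arbitrary families is the main theorem of Koll\'ar's paper \cite{Kol15}.

This note gives a short proof of that criterion, with one necessary change.
{\em As stated in \cite[Thm.5]{Kol15}, the theorem is false;} see
Example \ref{exmps}. Its proof tacitly assumes that the general member of the
family meets the divisors that are being removed. Under this assumption we
prove the full conclusion, and two of the original hypotheses are
no longer needed (Theorem \ref{main.thm}). Under the original hypotheses alone
we prove a corrected formula and determine when the
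original one holds (Corollary \ref{orig.cor}).

\begin{defn}\label{main.defn}
Varieties are irreducible and, until the last section, defined over $\CC$.
Open means Zariski open. By a {\it family} we mean a pair of
smooth morphisms between smooth varieties
$$
M\stackrel{p}{\leftarrow} C_M\stackrel{u}{\to} X,
\eqno{(\ref{main.defn}.1)}
$$
both with irreducible general fibers. Its {\it members} are the
$C_m:=p^{-1}(m)$. For a dense open $X^0\subset X$ and general $m\in M$ set
$$
\Gamma_m(X^0):=\im\bigl[\pi_1\bigl(C_m\cap u^{-1}(X^0)\bigr)\to
\pi_1(X^0)\bigr].
$$
As base points we take any point of $C_m\cap u^{-1}(X^0)$ and its image.
Following \cite{Kol15}, the family has the {\it Lefschetz property} if,
for each $X^0$, we have $\Gamma_m(X^0)=\pi_1(X^0)$ for all $m$ in a
dense open subset of $M$.

A {\it chain} is a finite sequence of members such that the images in $X$ of
consecutive ones intersect. We call $X$ {\it generically $C_M$-connected} if the
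pairs of points joined by a chain contain a dense open subset of $X\times X$.

A prime divisor $B\subset X$ is {\it avoided} if
$u(C_m)\cap B=\emptyset$ for general $m$, that is, if
$u^{-1}(B)$ does not dominate $M$.
\end{defn}

\begin{say}[The original statement]\label{orig.say}
The hypotheses of \cite[Thm.5]{Kol15} are that $X$ is smooth and
\begin{enumerate}
\item the maps $p$, $u$ are smooth and all their fibers are irreducible,
\item $u(C_M)=X$, and
\item $X$ is generically $C_M$-connected.
\end{enumerate}
By (1) and (2), $C_M$ and $M$ are smooth and irreducible, so this is a family
in our sense. The asserted conclusion is that, for each dense open
$j:X^0\into X$, there is a dense open $M^0\subset M$ such that
$$
\Gamma_m(X^0)=j_*^{-1}\bigl(\Gamma_m(X)\bigr)\qtq{for all} m\in M^0.
\eqno{(\ref{orig.say}.4)}
$$
For simply connected $X$ this is the Lefschetz property.
\end{say}

We begin with two families for which this conclusion fails.

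\begin{exmp}\label{exmps}
In both cases (\ref{orig.say}.1--3) hold and $X$ is simply connected, yet
$\Gamma_m(X^0)\neq \pi_1(X^0)$ for general $m$.

(\ref{exmps}.1) Take $X=\A^2_{x,y}$, $M=\A^2_{s,t}$ and
$C_M=M\times \CC^*_w$. Let $p$ be the projection and
$$
u(s,t,w):=(s+w,\ tw^2).
$$
The members are the parabolas $y=t(x-s)^2$, punctured at $x=s$.
The map $(u,w):C_M\to X\times \CC^*$ is an isomorphism. Thus
$p$ and $u$ are both trivial $\CC^*$-bundles, which gives
(\ref{orig.say}.1--2).

Given general points $(x,y)$ and $(x',y')$, choose $\lambda$ with
$\lambda^2=y'/y$ and set
$$
w=\frac{x'-x}{\lambda-1},\qquad s=x-w,\qquad t=\frac{y}{w^2}.
$$
Then $u(s,t,w)=(x,y)$ and $u(s,t,\lambda w)=(x',y')$. So
(\ref{orig.say}.3) holds with chains of length 1.

Let $X^0:=(y\neq 0)$. For $t\neq 0$ the whole of $C_m\cong\CC^*$
maps to $X^0$, and $y=tw^2$ shows that
$$
\Gamma_m(X^0)=2\ZZ\subsetneq \ZZ=\pi_1(X^0).
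$$

(\ref{exmps}.2) Properness does not help. Let $X\to S:=\p^1\times \p^1$ be the
$\p^1$-bundle of tangent directions. Write its points as
$(a,b,[v{:}w])$ with $v\in T_a\p^1$ and $w\in T_b\p^1$.
Take $M=\PGL_2\times \p^1$, $C_M=M\times \p^1$ and
$$
u\bigl(g,(\lambda{:}\mu),a\bigr):=
\bigl(a,\ g(a),\ [\lambda v:\mu\, dg(v)]\bigr)
\qtq{where} 0\neq v\in T_a\p^1.
$$
The map $\PGL_2\times \p^1\to S$ given by $(g,a)\mapsto (a,g(a))$ is smooth and
surjective, and its fibers are cosets of Borel subgroups.
Since $u$ is its base change by $X\to S$, we get (\ref{orig.say}.1--2).

The group $\PGL_2\times \PGL_2$ acts on $X$ and permutes the members.
It moves two general points of $X$ to points over $(0,0)$ and
$(\infty,\infty)$. Over these, the member given by $g(z)=\alpha z$ and
$(\lambda{:}\mu)=(1{:}\tau)$ has slopes $\tau\alpha$ and $\tau/\alpha$, in the
coordinates $z$ and $1/z$ respectively. Any two nonzero slopes occur, so
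(\ref{orig.say}.3) holds, again with chains of length 1.

Let $X^0:=(v\neq 0,\ w\neq 0)$. A member with $\lambda\mu\neq 0$ is a
$\p^1$ contained in $X^0$, hence $\Gamma_m(X^0)=1$. But $X^0$ is the
complement of the zero section in the line bundle $\OO_S(-2,2)$. Squaring
$\OO_S(-1,1)\to \OO_S(-2,2)$ gives a connected \'etale double cover of it, so
$\pi_1(X^0)\neq 1$.
\end{exmp}

In both examples $X\setminus X^0$ consists of avoided divisors. This locates
the gap in \cite{Kol15}. Paragraph 20 there works with the open set
$M^*\subset M$ of members that cross a certain branch divisor transversally.
That set is empty if all components of the branch divisor are avoided.
Our main result says that nothing else can go wrong.

\begin{thm}\label{main.thm}
Let $M\leftarrow C_M\to X$ be a family and $j:X^0\into X$ a dense open subset
whose complement contains no avoided divisor.
Then there is a dense open $M^0\subset M$ such that, for every $m\in M^0$,
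the subgroup $\Gamma_m(X^0)\subset \pi_1(X^0)$ is normal and
$$
\Gamma_m(X^0)=j_*^{-1}\bigl(\Gamma_m(X)\bigr).
$$
\end{thm}

We assume neither (\ref{orig.say}.2) nor (\ref{orig.say}.3), and special fibers
of $p$ and $u$ may be reducible. The only role of (\ref{orig.say}.3) below is to
make the set of avoided divisors finite.

\begin{cor}\label{orig.cor}
Assume {\rm (\ref{orig.say}.1--3)} and let $U\subset X$ be the complement of
the union of the avoided divisors.
\begin{enumerate}
\item There are only finitely many avoided divisors. Thus $U$ is open and
contains $u(C_m)$ for general $m$.
\item Let $X^0\subset X$ be any dense open subset and
$i:X^0\into X^0\cup U$ the inclusion. Then
$\Gamma_m(X^0)=i_*^{-1}\bigl(\Gamma_m(X^0\cup U)\bigr)$ for general $m$.
\item The formula {\rm (\ref{orig.say}.4)} holds for every $X^0$ iff it holds
for $X^0=U$.
\item The family has the Lefschetz property iff $\pi_1(C_m)\to \pi_1(U)$ is
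onto for general $m$.
\item If any two points outside a closed subset of codimension $\geq 2$ are
joined by a chain, then $U=X$ and {\rm (\ref{orig.say}.4)} holds for every
$X^0$.
\end{enumerate}
\end{cor}

So \cite[Thm.5]{Kol15} becomes correct if either $X$ is replaced by $U$ in the
conclusion, or the word ``generically'' is deleted from the hypotheses.
What the argument of \cite{Kol15} does show is that every component of its branch
divisor is avoided, and this is equivalent to (\ref{orig.cor}.2).

The applications to Picard number 1 and to lines on hypersurfaces
\cite[Cors.8 and 2]{Kol15} rest on the following case, where no divisor is
avoided.

\begin{cor}\label{rho1.cor}
Let $X$ be a smooth, proper, simply connected variety with $\rho(X)=1$. Let
$M\subset \mor(\p^1,X)$ be an irreducible open set of nonconstant free maps such
that $u:M\times \p^1\to X$ has irreducible general fibers.
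Then this family has the Lefschetz property.
\end{cor}

Proof. By \cite[II.3.5.4]{Kol96}, freeness implies that $M$ and $u$ are smooth.
On $X$ no prime divisor and no curve is numerically trivial, since each has
nonempty, finite intersection with a suitable curve, resp.\ divisor.
As $\rho(X)=1$, every divisor meets every curve.
Thus Theorem \ref{main.thm} applies to every $X^0$. \qed

\begin{rem}
The idea of the proof of Theorem \ref{main.thm} is that $\Gamma_m(X^0)$
is a normal subgroup, so it is enough to find in it one small loop around each
removed divisor. Both steps are classical in kind. They are the steps of
the Zariski--van~Kampen method, and the closest general statement we know is
Nori's exact sequence \cite[Lem.1.5]{Nor83}, which deals with a single morphism.
The introduction of \cite{Kol00} already notes that, for simply connected $X$, a
curve crossing each boundary divisor transversally generates $\pi_1(X^0)$ as a
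normal subgroup. The condition of meeting every divisor appears for homogeneous
spaces in \cite[Thm.2]{Kol13}, where it is equivalent to connectedness by chains.

Normality makes most of the proof in \cite{Kol15} unnecessary. We need no
parameter spaces of chains, no finite index theorem, no extension of
a covering space to a ramified cover, no purity of the branch locus and no
lifting of chains. Our one nonelementary input, (\ref{facts.say}.2), is also
used there. We know of no other proof of the criterion.
\end{rem}

We first recall three standard facts. Theorem \ref{main.thm} is then proved in
Paragraphs \ref{choice.say}--\ref{merid.say}. After that we deduce Corollary
\ref{orig.cor}. The last section, which is independent of the rest,
treats other base fields.

\subsection*{Meridians and fiber bundles}{\ }

\begin{say}\label{facts.say}
Let $Y$ and $Z$ be smooth varieties.

(\ref{facts.say}.1) Let $Y^0\subset Y$ be a dense open subset. For a prime
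divisor $B\subset Y\setminus Y^0$, let $B^*$ be the set of smooth points of $B$
that lie on no other component of $Y\setminus Y^0$. A {\it meridian} of $B$ is
the boundary of a small holomorphic disc transversal to $B^*$, joined to the
base point by a path in $Y^0$. The meridians of $B$ are all conjugate, since
$B^*$ is connected.

{\it The map $\pi_1(Y^0)\to \pi_1(Y)$ is onto, and its kernel is generated as a
normal subgroup by one meridian of each such $B$.}

This is general position. A loop can be moved off $Y\setminus Y^0$, which has
real codimension $\geq 2$. A null-homotopy can be moved so that it meets
$Y\setminus Y^0$ only along the $B^*$, and transversally, since the rest has real
codimension $\geq 4$.

(\ref{facts.say}.2) {\it Every morphism $f:Y\to Z$ is a locally trivial
topological fiber bundle over some dense open $Z^0\subset Z$}
\cite[Cor.5.1]{Ver76}.

(\ref{facts.say}.3) {\it If $f:Y\to Z$ is dominant with connected general fibers,
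then $\pi_1(Y)\to \pi_1(Z)$ is onto.}

Indeed, take $Z^0$ as in (\ref{facts.say}.2). The maps
$\pi_1\bigl(f^{-1}(Z^0)\bigr)\to \pi_1(Z^0)\to \pi_1(Z)$ are onto, by the
homotopy sequence and by (\ref{facts.say}.1), and their composite factors
through $\pi_1(Y)$.
\end{say}

\subsection*{Proof of Theorem \ref{main.thm}}{\ }

Set $C^0_M:=u^{-1}(X^0)$ and $C^0_m:=C_m\cap C^0_M$. If $C_m$ is irreducible and
$C^0_m\neq\emptyset$, then $\pi_1(C^0_m)\to \pi_1(C_m)$ is onto by
(\ref{facts.say}.1), so $j_*\Gamma_m(X^0)=\Gamma_m(X)$. For such $m$, the
formula (\ref{orig.say}.4) is therefore equivalent to
$$
\ker j_*\subset \Gamma_m(X^0).
\eqno{(*)}
$$

\begin{say}[Choice of $M^0$]\label{choice.say}
Let $B_1,\dots,B_r$ be the prime divisors contained in $X\setminus X^0$ and set
$D_i:=u^{-1}(B_i^*)$. Since $u$ is smooth, and in particular open, $D_i$ is a
smooth, locally closed hypersurface that is dense in $u^{-1}(B_i)$.
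Since $B_i$ is not avoided, $D_i$ dominates $M$. By (\ref{facts.say}.2) and
generic smoothness, there is a dense open $M^0\subset M$ over which
\begin{enumerate}
\item the $C_m$ are irreducible,
\item $C^0_M\to M$ is a fiber bundle with nonempty fibers, and
\item each $D_i\to M$ is smooth and surjective.
\end{enumerate}
Fix $m\in M^0$ and a base point $c\in C^0_m$.
\end{say}

\begin{say}[The subgroup is normal]\label{normal.say}
Set $V:=C^0_M\cap p^{-1}(M^0)$. By (\ref{choice.say}.2), the image of
$\pi_1(C^0_m)$ in $\pi_1(V)$ is the kernel of $\pi_1(V)\to \pi_1(M^0)$, hence a
normal subgroup.

Since $V$ is open and dense in $C_M$, a general fiber of $u:V\to X^0$ is a
nonempty open subset of an irreducible variety. Thus $\pi_1(V)\to \pi_1(X^0)$ is
onto by (\ref{facts.say}.3). A surjection takes normal subgroups to normal
subgroups, so $\Gamma_m(X^0)$ is normal in $\pi_1(X^0)$.
\end{say}

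\begin{say}[The subgroup contains meridians]\label{merid.say}
By (\ref{choice.say}.3), for each $i$ there is a point $d\in C_m\cap D_i$, and
$T_dD_i+T_dC_m=T_dC_M$. So we can pick $v\in T_dC_m\setminus T_dD_i$. As
$T_dD_i=(du)^{-1}\bigl(T_{u(d)}B_i\bigr)$, the vector $du(v)$ is not tangent to
$B_i$.

Hence $u$ maps a small holomorphic disc in $C_m$, centered at $d$ and tangent
to $v$, onto a disc transversal to $B_i^*$. The boundary of the first disc lies
in $C^0_m$, which is connected, and we join it to $c$ there. This gives a
meridian of $B_i$ that lies in $\Gamma_m(X^0)$.

By (\ref{facts.say}.1), a normal subgroup that contains a meridian of every $B_i$
contains $\ker j_*$. This proves $(*)$, and with it Theorem \ref{main.thm}. \qed
\end{say}

\subsection*{Avoided divisors}{\ }

\begin{say}[Proof of Corollary \ref{orig.cor}]
Let $B$ be an avoided divisor, $D$ an irreducible component of $u^{-1}(B)$ and
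$Z\subsetneq M$ the closure of $p(D)$. Since $p$ is smooth with irreducible
fibers, $p^{-1}(Z)\subsetneq C_M$ is irreducible. It contains the divisor $D$,
so it equals $D$. Thus $u^{-1}(B)$ is a union of members, and a chain whose
image meets $B$ stays inside $B$.

By (\ref{orig.say}.3), some point of $X$ is joined by chains to all points of a
dense open $W\subset X$. Then any two points of $W$ are joined by a chain.
If $B$ met $W$ it would contain $W$, which is impossible. So $B$ is an
irreducible component of $X\setminus W$, proving (1). Under the assumption of (5)
we can choose $W$ with complement of codimension $\geq 2$. Then no divisor is
avoided, and (5) follows from Theorem \ref{main.thm}.

For (2), restrict the family to $X':=X^0\cup U$. A prime divisor
$B'\subset X'\setminus X^0$ lies in $U$, so its closure $B\subset X$ is not
avoided. Since $u^{-1}(B')$ is dense in $u^{-1}(B)$, neither is $B'$.
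Now apply Theorem \ref{main.thm} to $X^0\subset X'$.

In (3) and (4) necessity is clear. For sufficiency, note that
$\pi_1(U)\to \pi_1(X')$ is onto and maps $\Gamma_m(U)$ onto $\Gamma_m(X')$.
So if $(*)$ holds for $U\subset X$, then it holds for $X'\subset X$, and together
with (2) this gives (\ref{orig.say}.4) for $X^0$. Similarly, if
$\Gamma_m(U)=\pi_1(U)$, then $\Gamma_m(X')=\pi_1(X')$ and (2) gives
$\Gamma_m(X^0)=\pi_1(X^0)$. \qed
\end{say}

\subsection*{Other fields}{\ }

Over an algebraically closed field $k$ of any characteristic we use the \'etale
fundamental group and, as in \cite[Def.21]{Kol15}, consider one finite quotient
at a time. Fiber bundles and generic smoothness are not available. We replace
them by the function field argument familiar from Bertini's irreducibility
theorem (cf.\ \cite{Jou83}), and here we do use purity.
The analog of $(*)$ is the following.

\begin{prop}\label{fields.prop}
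Let $M\stackrel{p}{\leftarrow} C_M\stackrel{u}{\to} X$ be smooth morphisms of
smooth $k$-varieties with geometrically irreducible generic fibers. Let
$j:X^0\into X$ be a dense open subset whose complement contains no avoided
divisor, and $\phi:\pi_1(X^0)\onto G$ a finite quotient. Then, for $m$ in a dense
open subset of $M$ that may depend on $\phi$, the subgroup
$\phi\bigl(\Gamma_m(X^0)\bigr)\subset G$ is normal and contains $\phi(\ker j_*)$.
\end{prop}

Proof. Let $Y\to X$ be the normalization of $X$ in the $G$-cover of $X^0$.
For every subgroup $H\subset G$, the scheme $C_M\times_X(Y/H)$ is smooth over
$Y/H$ with irreducible generic fiber, hence normal and irreducible. In particular,
$L:=k(C_M\times_XY)$ is Galois over $k(C_M)$ with group $G$.

Let $K$ be the separable closure of $k(M)$ in $L$, and now take $H$ to be the
kernel of the action of $G$ on $K$. Then $L^H=K\cdot k(C_M)$. Since $k(M)$ is
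separably closed in $k(C_M)$, the extension $K/k(M)$ is Galois with group $G/H$.
Let $M'$ be the normalization of $M$ in $K$. The generic fiber of
$C_M\times_XY\to M'$ is geometrically irreducible.

Shrinking $M$ does not change the set of avoided divisors. So we may assume that
$M'\to M$ is \'etale, and that the $C^0_m$ and the fibers of $C^0_M\times_XY\to M'$
are nonempty and irreducible. The connected components of the $G$-cover
$C^0_m\times_XY\to C^0_m$ then correspond to the points of $M'$ over $m$.
Each of these has stabilizer $H$, so $\phi\bigl(\Gamma_m(X^0)\bigr)=H$.

Both $C_M\times_X(Y/H)$ and $C_M\times_MM'$ are the normalization of $C_M$ in
$L^H$, and the latter is \'etale over $C_M$. By flat descent, $Y/H\to X$ is
\'etale over $u(C_M)$. It is also \'etale over $X^0$. A divisor in the complement
of $X^0\cup u(C_M)$ would be avoided, so there is none. A finite cover of a smooth
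variety by a normal one that is \'etale in codimension 1 is \'etale
\cite[X.3.1]{SGA1}. Thus $Y/H\to X$ is \'etale, which means that
$\phi(\ker j_*)\subset H$. \qed

\end{document}
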